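\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ep}{\epsilon}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}

\title{A short proof of the Loh--Sudakov theorem\\ on independent transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $G$ be a graph of maximum degree $\Delta$ with a partition of its vertex set, and
  suppose that no vertex has more than $o(\Delta)$ neighbors in a single part. Loh and
  Sudakov proved that if the parts have size $(1+o(1))\Delta$, then some independent set
  meets all of them. We give a short, self-contained proof. It is an induction on the size
  of the parts, whose step is one application of a weighted local lemma. The preliminary
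  sparsification and the use of Talagrand's inequality in earlier proofs are both avoided.
  The argument also gives an explicit bound: if no vertex has more than $d$ neighbors in a
  single part, then parts of size $\Delta+O(d^{1/5}\Delta^{4/5})$ suffice.
\end{abstract}

\section{Introduction}

Let $G$ be a finite graph whose vertices are divided into nonempty parts $V_1,\ldots,V_r$.
An independent set which meets every part in exactly one vertex is called an
\emph{independent transversal}. Bollob\'as, Erd\H{o}s, and Szemer\'edi \cite{BES} asked how
large the parts must be, in terms of the maximum degree $\Delta$, to force such a set. Alon
\cite{Al88} deduced from the Lov\'asz Local Lemma that size $O(\Delta)$ is enough. Haxell
\cite{Ha} obtained the bound $2\Delta$, and examples of Szab\'o and Tardos \cite{ST} show
that it cannot be lowered for any $\Delta$.

In these examples, some vertices have many neighbors in one part. This is measured by the
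\emph{local degree}, the largest value of $|N(v)\cap V_i|$ over all $i$ and all
$v\notin V_i$. The graphs which encode list coloring problems have local degree at most
one, and for them Reed and Sudakov \cite{RS} showed that parts of size $(1+o(1))\Delta$
suffice. Loh and Sudakov \cite{LS} extended this to all graphs of local degree $o(\Delta)$,
and thereby confirmed a conjecture of Aharoni and Holzman.

\begin{theorem}
  \label{main} (Loh and Sudakov \cite{LS})
  Given $\ep>0$, there is a $\gamma>0$ such that every vertex-partitioned graph with
  maximum degree at most $\Delta$, local degree at most $\gamma\Delta$, and parts of size
  at least $(1+\ep)\Delta$ has an independent transversal.
\end{theorem}

Parts of size $\Delta$ are too small, as is seen from $\Delta$ disjoint copies of
$K_{\Delta+1}$ with each part meeting each copy once.

The proof in \cite{LS} has two stages. The first lowers the local degree by repeatedly
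halving the parts at random, following Alon \cite{Al92}. The second builds the transversal
in $O_\ep(\log\Delta)$ random rounds, which are analyzed with Talagrand's inequality and the
Local Lemma. Glock and Sudakov \cite{GS} and Kang and Kelly \cite{KK} showed that it is
enough to bound the average degree of each part, and the former also streamlined the
analysis of a round. Both papers rely on the two stages and on Talagrand's inequality.
Zhang \cite{Zh} recently proved that, under the hypotheses of Theorem \ref{main}, parts of
equal size can be completely partitioned into independent transversals. His proof also
treats polynomially smaller local degrees first, and reaches the general case by repeated
splitting.

In this paper we prove Theorem \ref{main} in a single stage, using no outside results. The
induction is carried out on the following explicit statement.

\begin{theorem}
  \label{explicit}
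  Let $n$ be a positive integer and let $0\leq\Delta<n$. Suppose that $G$ has maximum
  degree at most $\Delta$, parts of size at least $n$, and local degree at most
  $$\frac{(n-\Delta)^5}{130^5\,n^4}\,.$$
  Then $G$ has an independent transversal.
\end{theorem}

Theorem \ref{main} follows, with $\gamma=\big(\frac{\ep}{130(1+\ep)}\big)^5$, by taking
$n=\lceil(1+\ep)\Delta\rceil$. (The case $\Delta=0$ is trivial.)

Our random experiment is that of \cite{RS,LS}: select a vertex from each of a small
fraction of the parts. The saving is in its analysis. When the local degree is
$\gamma\Delta$, the bad events can have probability depending only on $\gamma$, while each
of them depends on a number of others which grows with $\Delta$. This is why earlier proofs
sparsify first. We use instead a local lemma which charges each variable only for its
expected contribution to each constraint. The same lemma lets us forbid adjacent selected
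vertices altogether. Then no selection has to be withdrawn, and every quantity we need is a
sum of independent random variables.

The ingredients have the following antecedents. The proof of our local lemma is the
counting induction of Rosenfeld \cite{Ro}, in the form given by Wanless and Wood \cite{WW},
with random thresholds added. Its statement is a non-algorithmic relative of the partial
resampling theorem of Harris and Srinivasan \cite{HS}. Our sums of terms play the role of
their fractional hitting sets, with which they obtained bounds for linear constraints in
terms of column sums. Discarding a few vertices of large degree from each part is a device
used in \cite{GS,KK}, and rounds with no conflicts appear also in \cite{Zh}.

Section \ref{sec:tools} contains the local lemma, and Section \ref{sec:proof} the proof of
Theorem \ref{explicit}. In Section \ref{sec:cliques} we recall how the result extends to
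clique-free transversals, and we close with a few remarks. Edges inside a part are
irrelevant to independent transversals, so in Sections \ref{sec:tools} and \ref{sec:proof}
we assume that there are none.

\section{Probabilistic tools}
\label{sec:tools}

Let $X_j$, $j\in J$, be finitely many independent random variables, each taking finitely
many values, and fix $\beta>1$. A \emph{term} with \emph{support} $R\subseteq J$ is a
nonnegative function $g$ of the variables $X_j$, $j\in R$. Its \emph{weight} is
$\beta^{|R|}\,\E{g}$. If $F$ is given as a finite sum of terms, we write $w(F)$ for the
total weight of these terms, and $w_j(F)$ for the total weight of those whose support
contains $j$. Both $w$ and $w_j$ are linear under nonnegative combinations.

\begin{lemma}
  \label{local}
  Let $F_k$, $k\in K$, be finitely many sums of terms, and suppose that
  $$w(F_k)\leq 1-\frac1\beta\quad\mbox{for all }k\in K,\qquad\quad
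    \sum_{k\in K}w_j(F_k)\leq 1-\frac1\beta\quad\mbox{for all }j\in J.$$
  Then with positive probability, $F_k<1$ for all $k\in K$.
\end{lemma}

\noindent{\bf Proof.}\, Take $J$ and $K$ to be disjoint. Give each $k\in K$ a threshold
$U_k$, uniform in $[0,1]$ and independent of everything else. For $S\subseteq J\cup K$, let
$F_k(S)$ be the sum of the terms of $F_k$ whose supports lie in $S$, and let $A(S)$ be the
event that $F_k(S)<U_k$ for all $k\in S\cap K$. This event is determined by the variables
$X_j$ and $U_k$ with indices in $S$. Since terms are nonnegative, $A(S)$ implies $A(S')$
whenever $S'\subseteq S$. We show by induction on $|S|$ that
\begin{equation}
  \label{ratio}
  \pr{A(S-s)}\leq\beta\,\pr{A(S)}\qquad\mbox{for all }s\in S,
\end{equation}
where $S-s$ stands for $S\setminus\{s\}$. As $\pr{A(\emptyset)}=1$, this gives
$\pr{A(J\cup K)}>0$, and the lemma follows.

Fix $s\in S$. For $k\in S\cap K$, let $\mathcal{G}_k$ consist of the terms of $F_k$ whose
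support $R$ satisfies $s\in R\cup\{k\}\subseteq S$. Suppose that $A(S-s)$ holds but $A(S)$
fails. Then for some $k\in S\cap K$, either $k\neq s$ and $F_k(S-s)<U_k\leq F_k(S)$, or
$k=s$ and $0\leq U_k\leq F_k(S)$. In both cases $U_k$ lies in an interval which is
determined by the $X_j$ and has length $\sum_{g\in\mathcal{G}_k}g$. In addition the event
$A(S\setminus\{s,k\})$ holds, and it does not involve $U_k$. Summing over $k$ and
integrating out $U_k$, we obtain
\begin{equation}
  \label{loss}
  \pr{A(S-s)}-\pr{A(S)}\ \leq\ \sum_{k\in S\cap K}\,\sum_{g\in\mathcal{G}_k}
  \E{g\cdot\mathbf{1}_{A(S\setminus\{s,k\})}}.
\end{equation}
Consider a term $g\in\mathcal{G}_k$ with support $R$, and put $S'=S\setminus(R\cup\{k\})$.
The event $A(S')$ is implied by $A(S\setminus\{s,k\})$ and is independent of $g$. Also, $S'$
arises from $S-s$ by removing $|R|$ elements. So by the induction hypothesis,
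$$\E{g\cdot\mathbf{1}_{A(S\setminus\{s,k\})}}\ \leq\ \E{g}\,\pr{A(S')}
  \ \leq\ \beta^{|R|}\,\E{g}\,\pr{A(S-s)}.$$
The terms appearing in \eqref{loss} have total weight at most $w(F_s)$ if $s\in K$, and at
most $\sum_k w_s(F_k)$ if $s\in J$. Hence the right side of \eqref{loss} is at most
$(1-1/\beta)\,\pr{A(S-s)}$, which proves \eqref{ratio}. \hfill$\Box$

\medskip

A first consequence is the linear bound of Alon \cite{Al88}, which will start our
induction.

\begin{proposition}
  \label{base}
  If $G$ has maximum degree at most $\Delta$ and all parts have size $n\geq 8\Delta$, then
  $G$ has an independent transversal.
\end{proposition}

\noindent{\bf Proof.}\, Let $X_j$ be a uniformly random vertex of $V_j$, and take
$\beta=2$. For each edge $e$, let $F_e$ be the indicator that both ends of $e$ are chosen.
This is a single term of weight $4/n^2$. At most $n^2/8$ edges meet $V_j$, so
$\sum_e w_j(F_e)\leq 1/2$ for all $j$, and in particular every $w(F_e)\leq 1/2$. Now apply
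Lemma \ref{local}. \hfill$\Box$

\medskip

The next lemma is the usual exponential moment calculation, expressed in terms of weights.

\begin{lemma}
  \label{exponential}
  Let $0<\delta\leq 1/100$ and $\beta=1/(1-2\delta^2)$. Let $Y=\sum_{j\in J}Y_j$, where
  $Y_j$ is a function of $X_j$ with values in $[0,\delta^5]$, and suppose that
  $\E{Y}\leq 1$. Then
  $$\Phi(Y)=\exp\left\{\delta^{-3}\big(Y-\E{Y}-6\delta^2\big)\right\}$$
  can be written as a sum of terms so that $w(\Phi(Y))\leq\delta^5$ and
  $w_j(\Phi(Y))\leq\delta^5\,\E{Y_j}$ for all $j$.
\end{lemma}

\noindent{\bf Proof.}\, Put $\lambda=\delta^{-3}$, $c=e^{-\lambda(\E{Y}+6\delta^2)}$, and
$h_j=e^{\lambda Y_j}-1$. Then
$$\Phi(Y)=c\prod_{j\in J}(1+h_j)=\sum_{R\subseteq J}c\prod_{j\in R}h_j\,,$$
and by independence the term with support $R$ has weight $c\prod_{j\in R}\beta\,\E{h_j}$.
Since $\lambda Y_j\leq\delta^2$ and $e^{\delta^2}\leq\beta$, we have
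$h_j\leq\lambda Y_je^{\lambda Y_j}\leq\beta\lambda Y_j$. Using $\beta^2\leq 1+5\delta^2$
and $\E{Y}\leq 1$, we get
$$w(\Phi(Y))=c\prod_{j\in J}\big(1+\beta\,\E{h_j}\big)\leq c\,e^{\beta^2\lambda\E{Y}}
  \leq e^{-\lambda\delta^2}=e^{-1/\delta}.$$
The product for $w_j(\Phi(Y))$ is the same, except that the factor $1+\beta\,\E{h_j}$ is
replaced by $\beta\,\E{h_j}\leq 2\lambda\,\E{Y_j}$. Thus
$w_j(\Phi(Y))\leq 2\lambda e^{-1/\delta}\,\E{Y_j}$. Both claims follow, because
$2\delta^{-3}e^{-1/\delta}\leq\delta^5$ for $\delta\leq 1/100$. \hfill$\Box$

\section{Transversals in graphs with small local degree}
\label{sec:proof}

In this section we prove Theorem \ref{explicit}. The main step is to choose a piece of the
transversal so that the part size and the degree bound drop by nearly the same amount.

\begin{lemma}
  \label{round}
  Let $0<\delta\leq 1/100$. Suppose that $G$ has parts of size $n$, maximum degree at most
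  $\Delta\leq n$, and local degree at most $\delta^5n$. Then there are an independent set
  $T$ with at most one vertex in each part, and a subset $W_i\subseteq V_i\setminus N(T)$
  of each part missed by $T$, such that
  \begin{itemize}
  \item[{\bf (i)}] every $W_i$ has size at least $n-\delta\Delta-7\delta^2n$, and
  \item[{\bf (ii)}] the graph induced by $\bigcup W_i$ has maximum degree at most
    $\Delta-\delta\Delta+6\delta^2n$.
  \end{itemize}
\end{lemma}

We first deduce the theorem from this lemma.

\subsection{Running the induction}

\noindent{\bf Proof of Theorem \ref{explicit}.}\, We use induction on $n$. Delete vertices
until all parts have size $n$. We may assume that $G$ has an edge, and by Proposition
\ref{base} that $\Delta>n/8$. Put $\delta=\frac{n-\Delta}{130n}$. The local degree is then
at most $\delta^5n$, and in particular $\delta^5n\geq 1$.

Apply Lemma \ref{round}, and let $G'$ be the graph induced by $\bigcup W_i$. Its parts
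$W_i$ have size at least $n'=\lceil n-\delta\Delta-7\delta^2n\rceil$, and its maximum degree
is at most $\Delta'=\Delta-\delta\Delta+6\delta^2n$. Since $7\delta^2n\geq 1$, we have
$$n'\leq n-\delta\Delta\leq\Big(1-\frac\delta8\Big)n,\qquad\quad
  n'-\Delta'\geq n-\Delta-13\delta^2n=\Big(1-\frac{\delta}{10}\Big)(n-\Delta).$$
Thus $0\leq\Delta'<n'<n$. The inequality of arithmetic and geometric means gives
$(1-\delta/8)^4\cdot 1\leq(1-\delta/10)^5$, and therefore
$$\frac{(n'-\Delta')^5}{(n')^4}\ \geq\ \frac{(n-\Delta)^5}{n^4}\,.$$
The local degree of $G'$ is no larger than that of $G$, so $G'$ satisfies the hypotheses of
the theorem with $n'$ and $\Delta'$. By induction it has an independent transversal. Adding
$T$ to it gives an independent transversal of $G$. \hfill$\Box$

\subsection{Parts and degrees shrink together}

\noindent{\bf Proof of Lemma \ref{round}.}\, Independently for each $j$, let $X_j$ be a
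uniformly random vertex of $V_j$ with probability $\delta$, and a dummy symbol $*$
otherwise. Let $T$ be the set of chosen vertices. Write $d(v,j)=|N(v)\cap V_j|$ and
$d(*,j)=0$. For each part $V_i$ and each vertex $v$, define
$$Y_i=\sum_{j=1}^r\frac{d(X_j,i)}{n}\,,\qquad\quad
  Z_v=\sum_{j=1}^r\frac{d(v,j)}{n}\,\mathbf{1}_{\{X_j=*\}}\,.$$
So $nY_i$ counts the edges between $T$ and $V_i$, and $nZ_v$ counts the neighbors of $v$ in
the parts missed by $T$. At most $n\Delta$ edges meet $V_i$, and each vertex is chosen with
probability $\delta/n$. Hence
\begin{equation}
  \label{means}
  \E{nY_i}\leq\delta\Delta,\qquad\quad\E{nZ_v}\leq\Delta-\delta\Delta.
\end{equation}
By the bound on the local degree, every summand of $Y_i$ and $Z_v$ lies in $[0,\delta^5]$,
so Lemma \ref{exponential} applies to all of these sums.

We will use Lemma \ref{local} with $\beta=1/(1-2\delta^2)$, so that $1-1/\beta=2\delta^2$.
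There is one function for each edge $e$ and one for each part $V_i$:
$$F_e=\mathbf{1}_{\{e\subseteq T\}}\,,\qquad\quad
  F_i=\Phi(Y_i)+\frac{1}{\delta^2n}\sum_{v\in V_i}\Phi(Z_v).$$
Each $F_e$ is a single term of weight $\beta^2\delta^2/n^2\leq\frac32\delta^2/n^2$. As at
most $n^2$ edges meet $V_j$, we have $\sum_e w_j(F_e)\leq\frac32\delta^2$. Lemma
\ref{exponential} gives $w(F_i)\leq\delta^5+\delta^3$. Next fix $j$. The $j$-th summands of
all the $Y_i$ add up to at most $\Delta/n\leq 1$, because $X_j$ has at most $\Delta$
neighbors. The $j$-th summands of all the $Z_v$ add up to at most $\Delta\leq n$, because at
most $n\Delta$ edges meet $V_j$. So by Lemma \ref{exponential} again,
$$\sum_{i=1}^r w_j(F_i)\ \leq\ \delta^5\Big(1+\frac{n}{\delta^2n}\Big)
  \ =\ \delta^5+\delta^3\ \leq\ \frac{\delta^2}{2}\,.$$
Both conditions of Lemma \ref{local} therefore hold, and we can fix an outcome in which all
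$F_e$ and all $F_i$ are less than $1$.

Since every $F_e$ vanishes, $T$ is independent. Consider a part $V_i$ missed by $T$, and let
$W_i$ be the set of $v\in V_i\setminus N(T)$ with $\Phi(Z_v)<1$. From $F_i<1$ we see that
fewer than $\delta^2n$ vertices $v\in V_i$ have $\Phi(Z_v)\geq 1$. We also see that
$\Phi(Y_i)<1$, so \eqref{means} gives $|V_i\cap N(T)|\leq nY_i<\delta\Delta+6\delta^2n$.
This proves (i). Finally, each $v\in W_i$ has $\Phi(Z_v)<1$, so \eqref{means} gives
$nZ_v<\Delta-\delta\Delta+6\delta^2n$. This proves (ii). \hfill$\Box$

\section{Clique-free transversals}
\label{sec:cliques}

Loh and Sudakov derived from Theorem \ref{main} a version for transversals which contain no
$K_s$. For completeness we include their reduction, which they credit to a suggestion of
Alon.

\begin{theorem}
  \label{cliques} (Loh and Sudakov \cite{LS})
  Given $\ep>0$ and an integer $s\geq 2$, there is a $\gamma>0$ such that in every
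  vertex-partitioned graph with maximum degree at most $\Delta$, local degree at most
  $\gamma\Delta$, and parts of size at least $(1+\ep)\Delta/(s-1)$, one can choose a vertex
  from each part without inducing a $K_s$.
\end{theorem}

\noindent{\bf Proof.}\, Split the vertices into $s-1$ classes so that the graph $H$ of edges
lying inside the classes has as few edges as possible. Then $H$ has maximum degree at most
$\Delta/(s-1)$, since a vertex of larger degree could be moved to a better class. If
$(s-1)\gamma$ is the constant from Theorem \ref{main}, then $H$ has an independent
transversal with respect to the original parts. A clique of the original graph within this
transversal meets each class at most once, so it has fewer than $s$ vertices. \hfill$\Box$

\section{Concluding remarks}

\begin{itemize}
\item If the local degree is at most $d$, then parts of size at least
  $\Delta+700\,d^{1/5}\Delta^{4/5}$ suffice. Indeed, let $n$ be this quantity rounded up,
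  and apply Proposition \ref{base} if $n\geq 8\Delta$ and Theorem \ref{explicit} otherwise.
  For $d=1$, a power saving with an unspecified exponent was noted without proof in
  \cite{LS}. We have not tried to optimize our exponent. The same paper asks whether
  $\Delta+O(1)$ suffices when $d=1$.

\item Each step of the induction multiplies $(n-\Delta)/n$ by at least $1+\delta/40$. The
  number of random rounds behind Theorem \ref{main} is thus bounded in terms of $\ep$
  alone.

\item Our argument uses the maximum degree of $G$, and as it stands it does not give the
  average degree theorem of \cite{GS,KK} or the packing theorem of \cite{Zh}. It would be
  interesting to know whether Lemma \ref{local} shortens those proofs as well.
\end{itemize}

\end{document}
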